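\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\<{\langle}\def\>{\rangle}
\newcommand{\vv}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\ds}{\mathsf d}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Large Deviations for Stochastic Evolution Equations without Compactness or Global Coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Freidlin--Wentzell estimates are proved for stochastic evolution equations with fully local monotone coefficients and small multiplicative noise, on an arbitrary Gelfand triple and for any growth exponent $\alpha>1$. The noise may depend on the gradient, and coercivity is required only on small balls. The full large deviation principle holds whenever the skeleton equation is globally solvable, even if the stochastic equation is not known to be. For coercive equations it is uniform over bounded sets of initial values. The solutions themselves are constructed without a compact embedding. Applications include $p$-Laplace equations on arbitrary domains, fast diffusion equations and the critical variational setting.
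\end{abstract}
\noindent AMS subject classification: 60F10, 60H15.\\
Keywords: large deviation principle, variational approach, local monotonicity, gradient noise, blow-up, weak convergence approach.

\section{Introduction}

In the variational approach of Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR}, a stochastic partial differential equation is written on a Gelfand triple $V\subset H\subset V^*$ as
\begin{equation}\label{see}
\mathrm dX_t=A(t,X_t)\dd t+\vv B(t,X_t)\dd W_t,\qquad X_0=x\in H.
\end{equation}
Their monotonicity condition was localized in one argument by Liu and R\"ockner \cite{LR}. R\"ockner, Shang and Zhang \cite{RSZ} localized it in both arguments (fully local monotonicity), assuming that $V\subset H$ is compact. The critical setting of Agresti and Veraar \cite{AV} needs no compactness, but there $V$ is a Hilbert space, the growth exponent is $\alpha=2$, and the leading part is quasilinear and nondegenerate.

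The large deviation principle (LDP) of Freidlin and Wentzell \cite{FW} has followed this development. Liu \cite{Liu} proved it for monotone drifts under a uniform finite dimensional approximation condition on $B$; see also Ren and Zhang \cite{RZ}. Locally monotone equations were treated by Liu, Tao and Zhu \cite{LTZ}, and versions with L\'evy noise can be found in \cite{KM,WZZ}. The results closest to ours are the following three. Pan, Shang, Zhai and Zhang \cite{PSZZ} obtained the LDP in the setting of \cite{RSZ}, with gradient noise, for coercive coefficients and a compact embedding. Theewis and Veraar \cite{TV} obtained it in the coercive critical setting. Theewis \cite{Th} enlarged the critical setting and replaced coercivity by three hypotheses: global well-posedness of \eqref{see}, an a priori bound for the skeleton equation, and a uniform bound in probability for the controlled stochastic equations.

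This paper gives one set of local conditions which contains the settings of \cite{Liu,PSZZ,TV} and of \cite[Theorem 2.8]{Th}. It goes beyond them in the following ways.
\begin{itemize}
\item Neither the compactness of \cite{PSZZ} nor the structure of \cite{TV,Th} is needed. To our knowledge even the existence of solutions is new in this generality.
\item The two stochastic hypotheses of \cite{Th} are removed. Global solvability of the skeleton equation suffices, and if it fails, the estimates still hold up to the least cost of a blow-up.
\item The LDP holds in the norm of $L^\alpha(0,T;V)$ under a condition much weaker than strong monotonicity. This covers the fast diffusion and singular $p$-Laplace equations, for which \cite{Liu} gives only $C([0,T];H)$.
\item In the coercive case the LDP is uniform over bounded subsets of $H$.
\end{itemize}

We recall the notions involved. Let $\X$ be a Polish space. A function $I:\X\to[0,\infty]$ is a \emph{good rate function} if its sublevel sets are compact.

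\begin{defn}
Random variables $X^\vv$ in $\X$ satisfy the LDP with rate function $I$ if $\liminf_{\vv\to0}\vv^2\log\PP(X^\vv\in\Gamma)\ge-\inf_\Gamma I$ for open $\Gamma$ and $\limsup_{\vv\to0}\vv^2\log\PP(X^\vv\in\Gamma)\le-\inf_\Gamma I$ for closed $\Gamma$.
\end{defn}

\begin{defn}
Let $\X$ be a separable Banach space, let $I_x$, $x\in\mathcal D$, be good rate functions, and put $\Phi_x(c)=\{I_x\le c\}$. The family $X^{\vv,x}$ satisfies the LDP \emph{uniformly on $\mathcal D$} if for all $c,\eta>0$
\begin{align*}
\liminf_{\vv\to0}\inf_{x\in\mathcal D}\inf_{z\in\Phi_x(c)}\big[\vv^2\log\PP(\|X^{\vv,x}-z\|_\X<\eta)+I_x(z)\big]&\ge0,\\
\limsup_{\vv\to0}\sup_{x\in\mathcal D}\sup_{0\le s\le c}\big[\vv^2\log\PP(\dist(X^{\vv,x},\Phi_x(s))\ge\eta)+s\big]&\le0.
\end{align*}
\end{defn}
For a single $x$ the two definitions are equivalent \cite[Chapter 3]{FW}.

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, relative to a filtration satisfying the usual conditions. Its paths lie in $C([0,T];U_1)$ for a larger Hilbert space $U_1$. The set $S_N=\{\phi:\int_0^T\|\phi\|_U^2\dd t\le N\}$ is compact and metrizable in the weak topology of $L^2(0,T;U)$, which we always use on it. Let $\mathcal A$ and $\mathcal A_N$ be the predictable processes with paths a.s.\ in $L^2(0,T;U)$ and $S_N$ respectively. Budhiraja and Dupuis \cite{BD} showed that for bounded Borel $F$
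\begin{equation}\label{bd}
-\vv^2\log\EE e^{-F(W)/\vv^2}=\inf_{\phi\in\mathcal A}\EE\Big[\frac12\int_0^T\|\phi\|_U^2\dd t+F\Big(W+\frac1\vv\int_0^\cdot\phi\dd t\Big)\Big].
\end{equation}
We use the following consequence, due to Salins \cite{Sa} and, for one initial value, to Matoussi, Sabbagh and Zhang \cite{MSZ}. A proof is included for convenience.

\begin{lem}\label{crit}
Let $\X$ be a separable Banach space and $X^{\vv,x}=\mathcal G^{\vv,x}(W)$ with Borel maps $\mathcal G^{\vv,x}$ into $\X$. Put $X^{\vv,x,\phi}=\mathcal G^{\vv,x}(W+\vv^{-1}\int_0^\cdot\phi\dd t)$. Suppose that elements $z^{x,\phi}\in\X$ are given such that, for all $N,\eta>0$,

{\rm(i)} $\phi\mapsto z^{x,\phi}$ is continuous on $S_N$ for each $x\in\mathcal D$;

{\rm(ii)} $\lim_{\vv\to0}\sup_{x\in\mathcal D,\,\phi\in\mathcal A_N}\PP(\|X^{\vv,x,\phi}-z^{x,\phi}\|_\X>\eta)=0$.

\noindent Then the LDP holds uniformly on $\mathcal D$ with the good rate functions
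\begin{equation}\label{rate}
I_x(z)=\inf\Big\{\frac12\int_0^T\|\phi\|_U^2\dd t:\ z=z^{x,\phi}\Big\},\qquad\inf\emptyset=\infty,
\end{equation}
and the infimum is attained when it is finite.
\end{lem}

\begin{proof}
Attainment and goodness follow from (i). Let $h:\X\to[0,M]$ be $L$-Lipschitz. Since $\inf(h+I_x)\le M$, deterministic controls in $S_{2M}$ suffice to approach this infimum. An arbitrary $\phi\in\mathcal A$ can be stopped so as to lie in $\mathcal A_{2M}$, and on the event that this changes $\phi$, the bracket in \eqref{bd} exceeds $M$. Hence \eqref{bd} and (ii) give
\[
-\vv^2\log\EE e^{-h(X^{\vv,x})/\vv^2}-\inf(h+I_x)\to0,
\]
uniformly in $x$ and in such $h$. The two required bounds follow by taking $h=(c+1)(1\wedge\eta^{-1}\|\cdot-z\|_\X)$ and $h=s(1-\eta^{-1}\dist(\cdot,\Phi_x(s)))_+$.
\end{proof}

Most of the work precedes the use of this lemma. Under fully local monotonicity, the exponential weight used in \cite{LR} depends on the approximating solution, which obstructs the passage to weak limits. We delay the noise coefficient, as in the Carath\'eodory scheme (see \cite{BM}), and compare two approximations using the \emph{product} of their weights. The weights decrease in time, so the delay can only reduce the diagonal terms, while the mixed terms cancel in an iterated weak limit. This gives convergence in probability with no tightness argument. The pathwise problems which arise are solved by Minty's argument and the time regularization of Landes \cite{La}. Finally, a penalization makes the equation coercive without changing it near a given compact subset of $H$. Exploding solutions are sent to a cemetery point, in the spirit of Azencott's finite dimensional theory \cite{Az}.

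\section{Framework and main results}

Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a separable Hilbert space $H$. We write $\|\cdot\|$ and $|\cdot|$ for the norms of $V$ and $H$, and $\<\cdot,\cdot\>$ for both the duality and the inner product. The norm of the Hilbert--Schmidt space $L_2(U;H)$ is $\|\cdot\|_2$. Let $A:[0,T]\times V\to V^*$ and $B:[0,T]\times V\to L_2(U;H)$ be Borel. The time variable is usually suppressed.

Fix $\alpha>1$, $\kappa>0$ and an integrable $f:[0,T]\to[1,\infty)$. Put $\alpha'=\alpha/(\alpha-1)$ and
\[
G(u)=G(t,u)=f(t)+\|u\|^\alpha .
\]
We assume that for each $R>0$ there are $K_R\ge1$ and $\delta_R,r_R\in(0,1]$ such that the following hold for all $t$ and all $u,v,e\in V$ with $|u|,|v|\le R$.
\begin{enumerate}
\item[(H1)] (Hemicontinuity) $\lambda\mapsto\<A(u+\lambda v),e\>$ is continuous on $\R$.
\item[(H2)] (Fully local monotonicity)
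\[
2\<A(u)-A(v),u-v\>+\kappa\|B(u)-B(v)\|_2^2\le K_R\big(G(u)+G(v)\big)|u-v|^2 .
\]
\item[(H3)] (Growth) $A=A_1+A_2$, where $A_1,A_2$ are fixed Borel maps into $V^*$ and $H$ respectively, and
\[
\|A_1(u)\|_{V^*}^{\alpha'}+|A_2(u)|+\|B(u)\|_2^2\le K_RG(u).
\]
\item[(H4)] (Coercivity on small balls) If $|u-v|\le r_R$, then
\[
2\<A(u),u-v\>+\delta_R\|u\|^\alpha\le K_RG(v).
\]
\end{enumerate}
We may take $K_R$ nondecreasing and $\delta_R$ nonincreasing. The next three conditions are optional and give stronger conclusions.
\begin{enumerate}
\item[(C)] For some $K$ independent of $R$, and all $|u|\le R$,
\[
2\<A(u),u\>+\kappa\|B(u)\|_2^2+\delta_R\|u\|^\alpha\le Kf(t)(1+|u|^2).
\]
\item[(S)] For each $t$: if $(u_n)$ is bounded in $V$, $(v_n)$ converges in $V$, $|u_n-v_n|\to0$ and $\<A(u_n)-A(v_n),u_n-v_n\>\to0$, then $\|u_n-v_n\|\to0$.
\item[(US)] For all $R,\eta>0$ there is $C$ such that, for all $t$ and $|u|,|v|\le R$,
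\[
\|u-v\|^\alpha\le(\eta+C|u-v|^2)\big(G(u)+G(v)\big)+C|\<A(u)-A(v),u-v\>| .
\]
\end{enumerate}

\begin{rem}
(i) Condition (H4) does not prevent blow-up. Given (H2) and (H3), it follows from (US), and also from (C) if $A_2=0$ (Lemma \ref{prep}).

(ii) Clearly (US) implies (S). Condition (S) also holds if $-A(t,\cdot)$ is continuous and of Browder's class $(S_+)$.
\end{rem}

Let $E=C([0,T];H)\cap L^\alpha(0,T;V)$ with the sum of the two norms, and call
\[
\En(u)=\sup_{t\le T}|u_t|^2+\int_0^T\|u_t\|^\alpha\dd t
\]
the energy of $u$. The coefficients are set to zero on $H\setminus V$. A \emph{local solution} $(Y,\tau)$ of \eqref{see} consists of a stopping time $\tau\le T$ and a continuous adapted $H$-valued process such that, a.s., $\int_0^\tau\|Y\|^\alpha\dd t<\infty$ and the integrated equation holds in $V^*$ on $[0,\tau]$. If $\tau=T$ we speak of a \emph{solution}.

We use It\^o's formula in the form of \cite[Part II, Theorem 3.1]{Pa}, see also \cite{KR}. Suppose that $Y$ is adapted with paths in $E$ and $\mathrm dY=(a_1+a_2)\dd t+b\dd W$, where $a_1,a_2,b$ are progressive with paths in $L^{\alpha'}(0,T;V^*)$, $L^1(0,T;H)$ and $L^2(0,T;L_2(U;H))$. Then
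\[
\mathrm d|Y|^2=\big(2\<a_1+a_2,Y\>+\|b\|_2^2\big)\dd t+2\<Y,b\dd W\>.
\]
This also holds up to a stopping time. To localize, one continues $Y$ beyond that time by a deterministic monotone coercive equation.

\begin{thm}\label{T1}
Assume {\rm(H1)--(H4)} and let $x\in H$.

{\rm(i)} If {\rm(C)} holds and $\vv^2<\kappa$, then \eqref{see} has a unique solution $X^{\vv,x}$.

{\rm(ii)} Without {\rm(C)}, let $\vv^2<\kappa/4$. Any two local solutions agree as long as both are defined. There are countably many local solutions $(Y^i,\tau_i)$ such that every local solution $(Y,\tau)$ satisfies $\PP(\tau\le\tau_i\text{ for some }i)=1$.
\end{thm}

In case (ii) we put $X^{\vv,x}=Y^i$ on $\{\tau_i=T\}$, and $X^{\vv,x}=\dagger$ if $\tau_i<T$ for all $i$. Here $\dagger$ is an isolated extra point which records blow-up. The skeleton equation is
\begin{equation}\label{sk}
z_t=x+\int_0^t\big(A(s,z_s)+B(s,z_s)\phi_s\big)\dd s,\qquad\phi\in L^2(0,T;U).
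\end{equation}
By Lemma \ref{stab} it has at most one solution $z^{x,\phi}\in E$. Define $I_x$ by \eqref{rate}, using those $\phi$ for which $z^{x,\phi}$ exists, and let
\[
I_x^\dagger=\inf\Big\{\frac12\int_0^T\|\phi\|_U^2\dd t:\ \eqref{sk}\text{ has no solution in }E\Big\}.
\]
Our main result is the following.

\begin{thm}\label{T2}
Assume {\rm(H1)--(H4)} and let $x\in H$. Let $\X=C([0,T];H)$ or, if {\rm(S)} holds, $\X=E$.

{\rm(i)} For open $\Gamma\subset\X$,
\[
\liminf_{\vv\to0}\vv^2\log\PP(X^{\vv,x}\in\Gamma)\ge-\inf_\Gamma I_x .
\]

{\rm(ii)} For closed $\Gamma\subset\X$,
\[
\limsup_{\vv\to0}\vv^2\log\PP(X^{\vv,x}\in\Gamma\cup\{\dagger\})\le-\min\Big\{\inf_\Gamma I_x,\ I_x^\dagger\Big\}.
\]

{\rm(iii)} The set $\{I_x\le c\}$ is compact in $\X$ for $c<I_x^\dagger$. If $z^{x,0}$ exists, then $I_x^\dagger>0$.

In particular, if \eqref{sk} is solvable for every $\phi$, then $X^{\vv,x}$ satisfies the LDP on $\X\cup\{\dagger\}$ with the good rate function $I_x$, where $I_x(\dagger)=\infty$.
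\end{thm}

\begin{thm}\label{T3}
Assume {\rm(H1)--(H4)} and {\rm(C)}. Then \eqref{sk} is always solvable, and $X^{\vv,x}$ satisfies the LDP on $C([0,T];H)$ with the good rate functions $I_x$, uniformly on bounded subsets of $H$. Under {\rm(US)} the same is true on $E$.
\end{thm}

\begin{rem}
For $\X=E$, condition (S) cannot be omitted (Example \ref{counter}). We do not treat the endpoint $\vv^2=\kappa$, nor the $\vv$-dependent drift corrections which are also considered in \cite{Th}.
\end{rem}

Section 3 proves existence and the LDP under a weakened form of (C). Section 4 removes that assumption, and Section 5 contains the examples.

\section{Proof under an additional assumption}

Fix an orthonormal basis $(e_i)\subset V$ of $H$ whose span $H_\infty$ is dense in $V$. Let $H_n=\operatorname{span}\{e_1,\dots,e_n\}$ and $P_ny=\sum_{i\le n}\<y,e_i\>e_i$ for $y\in V^*$. In this section we assume (H1)--(H4) and
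\begin{enumerate}
\item[(C$'$)] There are $\theta\in[0,1)$, $n_0$ and $K$ such that, with $Qu=u-\theta P_{n_0}u$,
\[
2\<A(u),Qu\>+\kappa\|B(u)\|_2^2+\delta_R\|u\|^\alpha\le Kf(t)(1+|u|^2)\quad\text{whenever }|u|\le R.
\]
\end{enumerate}
The case $\theta=0$ is (C). Write $m(u,v)=|\<A(u)-A(v),u-v\>|$ and, for $u,v\in E$,
\[
\ds(u,v)=\sup_{t\le T}|u_t-v_t|^2+\int_0^T\big(m(u_t,v_t)+\|B(u_t)-B(v_t)\|_2^2\big)\dd t .
\]
No triangle inequality is claimed for $\ds$. Let $|u|,|v|\le R$. By (H3) and Young's inequality,
\begin{equation}\label{young}
2|\<A(v),u-v\>|\le\eta\|u\|^\alpha+C_{R,\eta}G(v),\qquad\eta>0 .
\end{equation}
Together with (H4) this gives
\begin{equation}\label{ui}
\|u\|^\alpha\le C_R\big(G(v)+m(u,v)\big)\qquad\text{if }|u-v|\le r_R .
\end{equation}
Put $\ell=K_R(G(u)+G(v))$ and $D(u,v)=\ell|u-v|^2-2\<A(u)-A(v),u-v\>$. By (H2),
\begin{equation}\label{defect}
\kappa\|B(u)-B(v)\|_2^2\le D(u,v),\qquad 2m(u,v)\le D(u,v)+\ell|u-v|^2 .
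\end{equation}

\begin{lem}\label{stab}
Let $u,v\in E$, $\sigma\ge0$ and $0\le\gamma\in L^1(0,T)$, with $\En(u)$, $\En(v)$ and $\int_0^T\gamma\dd t$ at most $M$. Suppose that for all $t$
\begin{equation}\label{ineq}
|u_t-v_t|^2\le\sigma+\int_0^t\Big(2\<A(u)-A(v),u-v\>+\frac\kappa2\|B(u)-B(v)\|_2^2+\gamma|u-v|^2\Big)\dd s .
\end{equation}
Then $\ds(u,v)\le C_M\sigma$. Only {\rm(H2)} and {\rm(H3)} are needed here.
\end{lem}

\begin{proof}
Take $R=\sqrt M$. By \eqref{defect},
\[
|u_t-v_t|^2+\frac12\int_0^tD(u,v)\dd s\le\sigma+\int_0^t(\ell+\gamma)|u-v|^2\dd s .
\]
Apply Gronwall's lemma and then \eqref{defect} again.
\end{proof}

Control terms are brought into the form \eqref{ineq} by
\begin{equation}\label{ctrl}
2\<(B(u)-B(v))\phi,u-v\>\le\frac\kappa2\|B(u)-B(v)\|_2^2+\frac2\kappa\|\phi\|_U^2|u-v|^2 .
\end{equation}
In particular \eqref{sk} has at most one solution. The next lemma takes the place of compactness.

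\begin{lem}\label{clos}
{\rm(i)} Fix $t$. If $(u_n)$ is bounded in $V$, $u\in V$, $|u_n-u|\to0$ and $m(u_n,u)\to0$, then $A(u_n)\to A(u)$ weakly in $V^*$.

{\rm(ii)} Let $(u^n)$ and $(v^k)$ be bounded in $E$, with $\lim_k\limsup_n\ds(u^n,v^k)=0$. Then there is $u\in E$ such that $\ds(u^n,u)\to0$, and $\<A(u^n),e\>\to\<A(u),e\>$ in $L^1(0,T)$ for all $e\in V$.

{\rm(iii)} Assume {\rm(S)}. If $u^n\in E$, $v^n\to v$ in $E$ and $\ds(u^n,v^n)\to0$, then $u^n\to v$ in $E$.
\end{lem}

\begin{proof}
(i) We have $u_n\to u$ weakly in $V$, so $\<A(u_n),u_n-u\>\to0$. Let $a$ be a weak cluster point of the bounded sequence $A(u_n)$. Apply (H2) to $u_n$ and $u+\lambda e$, $|\lambda|\le1$. In the limit, $-\lambda\<a-A(u+\lambda e),e\>\le C\lambda^2$. Divide by $|\lambda|$ and let $\lambda\to0$ from both sides. By (H1), $a=A(u)$.

(ii) The triangle inequality in $C([0,T];H)$ shows that both sequences converge in this space to the same $u$. Thus $u\in E$, and both converge to $u$ weakly in $L^\alpha(0,T;V)$. The hypothesis passes to subsequences, so it suffices to prove the assertions along a subsequence. We may therefore assume that $A_1(u^n)$ converges weakly in $L^{\alpha'}(0,T;V^*)$ and that
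\[
p_n=\int_0^T\<A(u^n)-A(u),u^n-u\>\dd t\to p,\qquad p_k'=\int_0^T\<A(v^k)-A(u),v^k-u\>\dd t\to p'.
\]
By (H2), $p\le0$ and $p'\le0$. Moreover,
\begin{align*}
\int_0^T\<A(u^n)-A(v^k),u^n-v^k\>\dd t=p_n+p_k'&-\int_0^T\<A(u^n)-A(u),v^k-u\>\dd t\\
&-\int_0^T\<A(v^k)-A(u),u^n-u\>\dd t .
\end{align*}
Let $n\to\infty$ and then $k\to\infty$. The left side tends to zero. So do the last two integrals: for $A_1$ by weak convergence, and for $A_2$ by boundedness in $L^1(0,T;H)$ and uniform convergence in $H$. Hence $p+p'=0$, and so $p=0$. It follows that $\int_0^TD(u^n,u)\dd t\to0$, and $\ds(u^n,u)\to0$ by \eqref{defect}.

Along a further subsequence, $m(u^n_t,u_t)\to0$ for a.e.\ $t$. By \eqref{ui}, the functions $G(u^n)$ are uniformly integrable and $(u^n_t)$ is bounded in $V$ for a.e.\ $t$. Since $|\<A(u^n),e\>|\le C_eG(u^n)$, part (i) and Vitali's theorem finish the proof.

(iii) Along a subsequence, $v^n_t\to v_t$ in $V$ and $m(u^n_t,v^n_t)\to0$ for a.e.\ $t$. By \eqref{ui}, $(u^n_t)$ is then bounded in $V$, and $\|u^n\|^\alpha$ is uniformly integrable. Apply (S) and Vitali's theorem.
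\end{proof}

We now consider, for progressive $\phi$ and $b$, the equation
\begin{equation}\label{add}
\mathrm dY=\big(A(Y)+B(Y)\phi\big)\dd t+b\dd W,\qquad Y_0=x .
\end{equation}
Its Galerkin version on $H_n$, where $n\ge n_0$ and $b=P_nb$, is obtained by applying $P_n$ to the drift and to $x$.

\begin{lem}\label{apr}
Fix $N\ge1$ and $0\le\kappa_0<\kappa$. Let $Y$ solve \eqref{add} or its Galerkin version up to a stopping time $\tau$. Suppose that $|x|^2\le N$, $\int_0^\tau\|\phi\|_U^2\dd t\le N$ and
\[
\int_0^t\|b\|_2^2\dd s\le N+\kappa_0\int_0^t\|B(Y)\|_2^2\dd s,\qquad t\le\tau .
\]
Then the energy of $Y$ on $[0,\tau]$ is bounded in probability, uniformly over all such data. If $b=0$, it is bounded by a constant.
\end{lem}

\begin{proof}
Put $\Xi_t=1+\<Y_t,QY_t\>+\int_0^t\delta_{1\vee|Y|}\|Y\|^\alpha\dd s$, and note that $\<u,Qu\>\ge(1-\theta)|u|^2$. We have
\[
2\<B(Y)\phi,QY\>\le(\kappa-\kappa_0)\|B(Y)\|_2^2+(\kappa-\kappa_0)^{-1}\|\phi\|_U^2|Y|^2 .
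\]
Hence It\^o's formula for $|Y|^2-\theta|P_{n_0}Y|^2$ and (C$'$) give
\[
\Xi_t\le\Theta_t:=1+2N+\int_0^t\gamma\,\Xi\dd s+2\int_0^t\<QY,b\dd W\>,\qquad\gamma=C(f+\|\phi\|_U^2).
\]
Since $\gamma\Xi\le\gamma\Theta$, the process $\Theta_t\exp(-\int_0^t\gamma\dd s)$, stopped at $\tau$, is a nonnegative local supermartingale. The maximal inequality gives $\PP(\sup_{t\le\tau}\Xi_t>M)\le C/M$, and a bound on $\Xi$ bounds the energy. If $b=0$, use Gronwall's lemma instead.
\end{proof}

We shall use several times a consequence of Fatou's lemma: a sequence of random variables which is bounded in probability has a.s.\ a bounded subsequence, depending on $\omega$.

\begin{lem}\label{exadd}
Let $\phi$ and $b$ be progressive and a.s.\ square integrable in time, with $b=P_kb$ for some $k$. Then \eqref{add} has an adapted solution with paths in $E$, and it is unique on every interval $[0,t]$.
\end{lem}

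\begin{proof}
The difference of two solutions contains no noise, so uniqueness follows from \eqref{ctrl} and Lemma \ref{stab} with $\sigma=0$.

\textbf{Step 1: Galerkin approximation.} Put $y_t=\int_0^tb\dd W$, a continuous process in $H_k$, and $F(u)=A(u)+B(u)\phi$. By Lemma \ref{clos}(i) and (H2), $P_nF$ is continuous on $H_n$. For $n\ge k\vee n_0$, subtracting $y$ turns the Galerkin equation into a Carath\'eodory differential equation, for which (H2) gives uniqueness. Its maximal solution $Y^n$ is therefore adapted. Apply Lemma \ref{apr} with $\kappa_0=0$, stopping when $\int_0^t(\|\phi\|_U^2+\|b\|_2^2)\dd s$ reaches $N$. It shows that $Y^n$ is a.s.\ global and that $\En(Y^n)$ is bounded in probability.

\textbf{Step 2: pathwise limit.} Fix $\omega$ and a subsequence with bounded energy. Along a further subsequence, $u^n=Y^n-y$ converges to some $u$, weakly in $L^\alpha(0,T;V)$ and weak-$*$ in $L^\infty(0,T;H)$.

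Choose $x^j\in H_\infty$ with $x^j\to x$ in $H$, and $\eta_j\downarrow0$ with $\eta_j\|x^j\|^\alpha\to0$. Choose simple $H_\infty$-valued functions $g^j$, uniformly bounded in $H$, such that $g^j\to u$ in $L^\alpha(0,T;V)$ and $\int_0^T|g^j-u|^2\dd t\le\eta_j^2$. Following Landes, set
\[
v^j_t=e^{-t/\eta_j}x^j+\frac1{\eta_j}\int_0^te^{-(t-s)/\eta_j}g^j_s\dd s,\qquad\text{so that}\quad\dot v^j=\frac{g^j-v^j}{\eta_j}.
\]
The $v^j$ are uniformly bounded in $H$ and converge to $u$ in $L^\alpha(0,T;V)$. Also
\begin{equation}\label{landes}
-\<\dot v^j,u-v^j\>=-\frac{|g^j-v^j|^2+\<g^j-v^j,u-g^j\>}{\eta_j}\le\frac{|u-g^j|^2}{4\eta_j}.
\end{equation}
For fixed $j$ and large $n$, the function $v^j$ takes values in $H_n$, and so
\[
|u^n_t-v^j_t|^2=|P_nx-x^j|^2+2\int_0^t\<F(Y^n)-\dot v^j,u^n-v^j\>\dd s .
\]
By \eqref{ctrl}, the pair $(Y^n,v^j+y)$ satisfies \eqref{ineq} with $\gamma=2\|\phi\|_U^2/\kappa$ and
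\[
\sigma_{n,j}=|P_nx-x^j|^2+2\sup_{t\le T}\int_0^t\<F(v^j+y)-\dot v^j,u^n-v^j\>\dd s .
\]
The left entry of the bracket is a fixed element of $L^{\alpha'}(0,T;V^*)+L^1(0,T;H)$. Hence the integrals are equicontinuous in $t$ and converge uniformly as $n\to\infty$. By \eqref{landes},
\[
\limsup_n\sigma_{n,j}\le|x-x^j|^2+2\int_0^T|\<F(v^j+y),u-v^j\>|\dd t+\eta_j .
\]
The right side tends to zero as $j\to\infty$. For $A_1$ this is H\"older's inequality. The rest of the integrand is at most $C(G(v^j+y)+\|\phi\|_U^2)|u-v^j|$. Here the first factor is uniformly integrable, and the second is bounded and tends to zero in measure.

Lemma \ref{stab} now gives $\lim_j\limsup_n\ds(Y^n,v^j+y)=0$. By Lemma \ref{clos}(ii), $Y^n$ converges in $C([0,T];H)$ to some $Y\in E$, and we may pass to the limit in the Galerkin equation tested with $e_i$. Thus $Y=x+\int_0^\cdot F(Y)\dd s+y$.

\textbf{Step 3: adaptedness.} For a.e.\ $\omega$ we have found a solution $Y(\omega)$. By uniqueness, every subsequence of $Y^n(\omega)$ with bounded energy converges to it. So for each $M$,
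\[
\mathbf 1_{\{\En(Y^n)\vee\En(Y^l)\le M\}}\sup_t|Y^n_t-Y^l_t|\to0\quad\text{a.s. as }n,l\to\infty .
\]
Hence $(Y^n)$ is Cauchy in probability in $C([0,T];H)$, and a deterministic subsequence converges a.s. That subsequence has a.s.\ a further subsequence with bounded energy, so its limit is $Y$. Therefore $Y$ is adapted.
\end{proof}

\begin{lem}\label{exmult}
For $\vv^2<\kappa$, equation \eqref{see} has a solution. Any two local solutions agree as long as both are defined, and this assertion needs only {\rm(H2)} and {\rm(H3)}.
\end{lem}

\begin{proof}
\textbf{Step 1: weights and uniqueness.} Put $g(u)=cK_{|u|+1}G(u)$. If $c$ is large enough, then $\|B(u)\|_2^2\le g(u)$ and, for all $u,v\in V$,
\begin{equation}\label{glob}
2\<A(u)-A(v),u-v\>+\kappa\|B(u)-B(v)\|_2^2\le\big(g(u)+g(v)\big)|u-v|^2 .
\end{equation}
Indeed, this follows from (H2) if $|u-v|\le1$, and from (H3) and Young's inequality otherwise. For two local solutions $Y,Y'$, the process $|Y_t-Y'_t|^2\exp(-\int_0^t(g(Y)+g(Y'))\dd s)$ is thus a nonnegative local supermartingale starting from zero. So it vanishes.

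\textbf{Step 2: delayed equations.} Let $h=T/k$. For $\beta\in L^2(0,T;L_2(U;H))$ put $(\Pi_k\beta)_t=\mathbf 1_{\{t>h\}}P_k\beta_{t-h}$. The $\Pi_k$ are contractions and converge strongly to the identity. Consider
\[
\mathrm dX^k=A(X^k)\dd t+\vv b^k\dd W,\quad X^k_0=x,\qquad B^k_t=B(t,X^k_t),\quad b^k=\Pi_kB^k .
\]
To solve it, apply Lemma \ref{exadd} first with $b=0$ and then repeatedly with $b=\vv\Pi_kB(Y)$, where $Y$ is the previous iterate. Successive iterates agree on $[0,h]$, then on $[0,2h]$, and so on, so $k$ iterations give a solution. By Lemma \ref{apr} with $\kappa_0=\vv^2$, the energies $\En(X^k)$ are bounded in probability. Define
\[
w^k_t=\exp\Big(-\int_0^tg(X^k)\dd s\Big).
\]
Then $1/w^k_T$ is bounded in probability. The weights are nonincreasing, so for all $k,l$
\begin{equation}\label{diag}
\begin{gathered}
\int_0^Tw^k\|b^k\|_2^2\dd t\le\int_0^Tw^k\|B^k\|_2^2\dd t\le1,\\
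\int_0^Tw^kw^l\|b^k\|_2^2\dd t\le\int_0^Tw^kw^l\|B^k\|_2^2\dd t .
\end{gathered}
\end{equation}

\textbf{Step 3: a common weak limit.} Let $(\cdot,\cdot)$ be the inner product of $\mathbb L=L^2(\Omega\times[0,T];L_2(U;H))$. By \eqref{diag}, $w^kB^k$ and $w^kb^k$ are bounded in $\mathbb L$. Pass to a subsequence with $w^kB^k\to\xi$ weakly. We claim that also $w^kb^k\to\xi$ weakly.

It suffices to test against $\Psi\in\mathbb L$ with $\|\Psi\|_2\le1$ and $\Psi=P_j\Psi$ for some $j$. Extend $\Psi$ and $w^k$ by zero for $t>T$. For $k\ge j$,
\begin{align*}
|(w^kb^k-w^kB^k,\Psi)|&\le\EE\int_0^T\|B^k_t\|_2\big(w^k_t\|\Psi_{t+h}-\Psi_t\|_2+w^k_t-w^k_{t+h}\big)\dd t\\
&\le\Big(\EE\int_0^T\|\Psi_{t+h}-\Psi_t\|_2^2\dd t\Big)^{1/2}+h^{1/2}.
\end{align*}
The second line uses the Cauchy--Schwarz inequality, \eqref{diag}, the bound $0\le w^k_t-w^k_{t+h}\le w^k_t$, and $\int_0^T(w^k_t-w^k_{t+h})\dd t\le h$. Since $h\to0$, the claim follows.

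\textbf{Step 4: the noise coefficients converge.} By It\^o's formula and \eqref{glob},
\[
w^k_tw^l_t|X^k_t-X^l_t|^2+\kappa\int_0^tw^kw^l\|B^k-B^l\|_2^2\dd s\le\vv^2\int_0^tw^kw^l\|b^k-b^l\|_2^2\dd s+\mathcal M_t,
\]
where $\mathcal M$ is a local martingale starting from zero. By \eqref{diag}, $\mathcal M\ge-4\vv^2$, so $\EE\mathcal M_T\le0$. Take expectations, expand the square on the right, and use the second line of \eqref{diag} for both $k$ and $l$. This gives
\[
(\kappa-\vv^2)\,\EE\int_0^Tw^kw^l\|B^k-B^l\|_2^2\dd t\le2\vv^2\big[(w^kB^k,w^lB^l)-(w^kb^k,w^lb^l)\big].
\]
Let $l\to\infty$ and then $k\to\infty$. By Step 3 both inner products tend to $(\xi,\xi)$. Let $\pi$ be a metric for convergence in probability in $L^2(0,T;L_2(U;H))$. Since $1/w^k_T$ is bounded in probability, we obtain $\lim_k\limsup_l\pi(B^k,B^l)=0$. By the triangle inequality $(B^k)$ is $\pi$-Cauchy. Its limit $\beta$ is progressive, and $b^k=\Pi_kB^k$ also converges to $\beta$ in probability.

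\textbf{Step 5: identification.} The pair $(X^k,X^l)$ satisfies \eqref{ineq} with $\gamma=0$ and
\[
\sigma=\vv^2\int_0^T\|b^k-b^l\|_2^2\dd t+2\vv\sup_t\Big|\int_0^t\<X^k-X^l,(b^k-b^l)\dd W\>\Big| .
\]
As $k,l\to\infty$, the first term and the quadratic variation of the stochastic integral tend to zero in probability. Hence so does $\sigma$, and by Lemma \ref{stab} so does $\ds(X^k,X^l)$.

After passing to a subsequence and relabelling, we have $\EE(1\wedge\ds(X^k,X^l))\le2^{-k}$ for $l>k$. We may also assume that, a.s., $X^k\to X$ and $\int_0^\cdot b^k\dd W\to\int_0^\cdot\beta\dd W$ in $C([0,T];H)$, and $B^k\to\beta$ in $L^2$. The variables
\[
\En(X^l)+\sum_{k<l}k\,\big(1\wedge\ds(X^k,X^l)\big)
\]
are bounded in probability, so a.s.\ they are bounded along some subsequence $(l_j)$. Lemma \ref{clos}(ii) applies to $u^j=v^j=X^{l_j}(\omega)$. It shows that $X(\omega)\in E$, that $\beta=B(X)$, and that the drift integrals converge weakly in $V^*$ to those of $A(X)$. Thus $X$ solves \eqref{see}.
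\end{proof}

We turn to the two conditions of Lemma \ref{crit}. By Lemma \ref{exadd}, $z^{x,\phi}$ exists for every $\phi$, and it is adapted if $\phi\in\mathcal A$.

\begin{lem}\label{cont}
The map $\phi\mapsto z^{x,\phi}$ is continuous from $S_N$ to $C([0,T];H)$, and to $E$ if {\rm(S)} holds.
\end{lem}

\begin{proof}
Let $\phi^n\to\phi$ in $S_N$, with solutions $z^n$ and $z$. Their energies are bounded by Lemma \ref{apr}. By \eqref{ctrl}, the pair $(z^n,z)$ satisfies \eqref{ineq} with $\gamma=2\|\phi^n\|_U^2/\kappa$ and
\[
\sigma_n=2\sup_t\Big|\int_0^t\<\phi^n-\phi,B(z)^*(z^n-z)\>_U\dd s\Big| .
\]
For each $i$, the functions $\<z^n,e_i\>$ have uniformly bounded variation by (H3). By Helly's theorem and a diagonal argument, every subsequence has a further one along which $z^n_t$ converges weakly in $H$ for all $t$. The operator $B(t,z_t)^*$ is compact, so $B(t,z_t)^*(z^n_t-z_t)$ converges strongly in $U$. It is dominated by $C\|B(t,z_t)\|_2$, and therefore converges in $L^2(0,T;U)$ to some $\zeta$.

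The integrals $\int_0^t\<\phi^n-\phi,\zeta\>_U\dd s$ tend to zero and are equicontinuous in $t$. Hence $\sigma_n\to0$. Lemma \ref{stab} gives $\ds(z^n,z)\to0$, and under (S) we conclude by Lemma \ref{clos}(iii).
\end{proof}

Lemma \ref{exmult} applies in the augmented filtration of $W$. Hence $X^{\vv,x}=\mathcal G^{\vv,x}(W)$ for a Borel map $\mathcal G^{\vv,x}$ into $E$, and this map produces the solution from any Wiener process. By Girsanov's theorem, for $\phi\in\mathcal A_N$ the process $X=X^{\vv,x,\phi}$ solves \eqref{add} with $b=\vv B(X)$.

\begin{lem}\label{ldp}
The hypotheses of Lemma \ref{crit} hold in each of these cases:

{\rm(a)} $\X=C([0,T];H)$ and $\mathcal D\subset H$ is bounded;

{\rm(b)} $\X=E$, {\rm(US)} holds and $\mathcal D\subset H$ is bounded;

{\rm(c)} $\X=E$, {\rm(S)} holds and $\mathcal D=\{x\}$.
\end{lem}

\begin{proof}
Condition (i) is Lemma \ref{cont}. For (ii), write $X=X^{\vv,x,\phi}$ and $z=z^{x,\phi}$. By Lemma \ref{apr} their energies are bounded in probability, uniformly in $\vv^2\le\kappa/2$, $x\in\mathcal D$ and $\phi\in\mathcal A_N$. The pair $(X,z)$ satisfies \eqref{ineq} with $\gamma=2\|\phi\|_U^2/\kappa$ and
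\[
\sigma=\vv^2\int_0^T\|B(X)\|_2^2\dd t+2\vv\sup_t|\mathcal M_t|,\qquad\mathcal M_t=\int_0^t\<X-z,B(X)\dd W\> .
\]
We have $\PP(\sup_t|\mathcal M_t|>L)\le\PP(\<\mathcal M\>_T\ge L)+1/L$. By (H3), $\sigma/\vv$ is therefore uniformly bounded in probability. Lemma \ref{stab} shows that $\ds(X,z)\to0$ in probability, uniformly in $x$ and $\phi$. This proves (a).

If both energies are at most $M$, then (US) gives
\[
\int_0^T\|X-z\|^\alpha\dd t\le C_M\eta+C_{M,\eta}\,\ds(X,z)\qquad\text{for every }\eta>0,
\]
which proves (b).

In case (c), the set $\{z^{x,\phi}:\phi\in S_N\}$ is compact in $E$. Arguing by contradiction with Lemma \ref{clos}(iii), we find for each $\eta>0$ an $\eta'>0$ such that $\ds(u,z^{x,\phi})<\eta'$ implies $\|u-z^{x,\phi}\|_E<\eta$, for all $u\in E$ and $\phi\in S_N$. This proves (c).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}(i) and Theorem \ref{T3}.} Apply Lemmas \ref{exadd}, \ref{exmult}, \ref{ldp} and \ref{crit} with $\theta=0$. \qed

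\section{Removing (C$'$)}

From now on only (H1)--(H4) are assumed. Multiplying $A$ by a cut-off function need not preserve (H2), so we add a penalty instead. The following inequality makes this possible.

\begin{lem}\label{pen}
Let $\nu$ be a norm on $V$, and let $J:V\to V^*$ satisfy $\<J(u),u\>=\nu(u)^\alpha$ and $\<J(u),v\>\le\nu(u)^{\alpha-1}\nu(v)$. Then for $a,b\ge0$
\[
\<a^2J(u)-b^2J(v),u-v\>\ge-C_\alpha(a-b)^2\big(\nu(u)^\alpha+\nu(v)^\alpha\big).
\]
\end{lem}

\begin{proof}
By symmetry let $s=\nu(u)\ge s'=\nu(v)$. The left side is at least $-(b^2s'^{\,\alpha-1}-a^2s^{\alpha-1})(s-s')$. If this is negative, then $a<b$ and $s'/s>(a/b)^{2/(\alpha-1)}$. In that case
\[
b^2s'^{\,\alpha-1}-a^2s^{\alpha-1}\le2b(b-a)s^{\alpha-1},\qquad s-s'\le\Big(1\vee\frac2{\alpha-1}\Big)\frac{b-a}b\,s .
\]
Multiplying these two bounds proves the lemma.
\end{proof}

\begin{lem}\label{trunc}
There is a countable family of open sets $O\subset H$ such that every compact subset of $H$ lies in one of them, and each $O$ has the following property. There is a drift $A^O$, equal to $A$ on $[0,T]\times(O\cap V)$, such that $(A^O,B)$ satisfies {\rm(H1)--(H4)} and {\rm(C$'$)} with $\kappa/4$ in place of $\kappa$. If $A$ satisfies {\rm(S)}, so does $A^O$.
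\end{lem}

\begin{proof}
\textbf{Step 1: the sets.} Fix $R\in\mathbb N$ and put $\delta=\delta_{R+1}$. Choose $r>0$ with $4r\le r_{R+1}$ and $16r^2K_{R+1}\le\delta/4$. Let $|u|,|v|\le R+1$ and $|u-v|\le4r$. From (H2), (H3) and \eqref{young},
\[
2\<A(u),u-v\>+\frac\kappa2\|B(u)\|_2^2\le\frac\delta2\|u\|^\alpha+CG(v).
\]
Averaging this with (H4) gives
\begin{equation}\label{loc}
2\<A(u),u-v\>+\frac\kappa4\|B(u)\|_2^2+\frac\delta4\|u\|^\alpha\le CG(v).
\end{equation}
For $n\in\mathbb N$ define
\[
O=\{u:|u|<R,\ |u-P_nu|<r\},\qquad O'=\{u:|u|\le R+1,\ |u-P_nu|\le2r\}.
\]
Since $P_nu\to u$ uniformly on compact sets, each compact set lies in such an $O$ for suitable $R$ and $n$.

Choose $\theta\in[0,1)$ with $(1-\theta)(R+1)\le2r$, and let $Qu=u-\theta P_nu$. For $u\in O'\cap V$, the vector $v=\theta P_nu$ satisfies $|u-v|\le4r$, $|v|\le R+1$ and $\|v\|\le C_{R,n}$. So \eqref{loc} yields
\begin{equation}\label{inside}
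2\<A(u),Qu\>+\frac\kappa4\|B(u)\|_2^2+\frac\delta4\|u\|^\alpha\le Cf(t),\qquad u\in O'\cap V .
\end{equation}

\textbf{Step 2: the penalty.} As $V$ is separable, it has an equivalent norm $\|\cdot\|_0$ which is G\^ateaux differentiable away from zero \cite{DGZ}. Put
\[
\nu(u)^\alpha=\|u-P_nu\|_0^\alpha+|P_nu|^\alpha .
\]
Then $\nu$ is an equivalent norm. The G\^ateaux derivative $J$ of the convex function $\nu^\alpha/\alpha$ is norm-to-weak continuous and satisfies the hypotheses of Lemma \ref{pen}. By the form of $\nu$,
\[
\<J(u),Qu\>=\|u-P_nu\|_0^\alpha+(1-\theta)|P_nu|^\alpha .
\]
Thus $\<J(u)+f(t)u,Qu\>\ge0$ on $V$. Outside $O'$ we have $|u|>2r$, so there
\[
\<J(u)+f(t)u,Qu\>\ge cG(u)
\]
for some $c>0$. By (H3) there is a nondecreasing, locally Lipschitz function $L\ge0$ such that
\begin{equation}\label{outside}
2\<A(u),Qu\>+\frac\kappa4\|B(u)\|_2^2+\|u\|^\alpha\le2cL(|u|)^2G(u),\qquad u\in V .
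\end{equation}
Define
\[
\psi(u)=L(|u|)\big(1\wedge r^{-1}\dist_H(u,O)\big),\qquad A^O(t,u)=A(t,u)-\psi(u)^2\big(J(u)+f(t)u\big).
\]
Then $\psi=0$ on $O$ and $\psi(u)=L(|u|)$ outside $O'$. So (C$'$) follows from \eqref{inside} on $O'$ and from \eqref{outside} outside $O'$.

\textbf{Step 3: the other conditions.} The function $\psi$ is bounded and Lipschitz on balls of $H$. Hence (H1) and (H3) hold, with $\psi^2J$ assigned to $A_1$ and $\psi^2fu$ to $A_2$. Lemma \ref{pen}, with $a=\psi(u)$ and $b=\psi(v)$, shows that $A^O-A$ satisfies (H2) with zero noise. So $(A^O,B)$ satisfies (H2). By convexity $\<J(u),u-v\>\ge-\nu(v)^\alpha/\alpha$, and therefore (H4) is preserved.

Finally, let $u_n,v_n$ be as in (S) for $A^O$. By (H2), the contributions of $A$ and of $A^O-A$ to $\<A^O(u_n)-A^O(v_n),u_n-v_n\>$ both have upper limit at most zero. Their sum tends to zero, so each does. Now (S) for $A$ gives $\|u_n-v_n\|\to0$.
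\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}(ii).} Uniqueness is contained in Lemma \ref{exmult}. For each $O$, that lemma gives a solution $X^{\vv,O}$ of the equation with drift $A^O$. Let $\tau_O$ be the minimum of $T$ and its exit time from $O$. Then $(X^{\vv,O},\tau_O)$ is a local solution of \eqref{see}. Any local solution $(Y,\tau)$ agrees with $X^{\vv,O}$ on $[0,\tau\wedge\tau_O]$. For a.e.\ $\omega$ the compact set $Y([0,\tau])$ lies in some $O$, and for this $O$ we must have $\tau_O\ge\tau$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.} By Section 3, $X^{\vv,O}$ satisfies the LDP on $\X$. Denote its rate function by $I^O$ and its skeleton by $z^{O,\phi}$. The set
\[
\widehat O=\{u\in\X:u_t\in O\text{ for all }t\}
\]
is open, and these sets cover $\X$. A path in $\widehat O$ solves \eqref{sk} if and only if it solves the modified skeleton equation. Hence
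\begin{equation}\label{same}
I_x=I^O\text{ on }\widehat O,\qquad X^{\vv,x}=X^{\vv,O}\text{ on }\{X^{\vv,O}\in\widehat O\}.
\end{equation}
It also follows that the infimum defining $I_x$ is attained when finite.

(i) Given $z\in\Gamma$, choose $O$ with $z\in\widehat O$. By \eqref{same}, $\PP(X^{\vv,x}\in\Gamma)\ge\PP(X^{\vv,O}\in\Gamma\cap\widehat O)$. The lower limit in (i) is thus at least $-I^O(z)=-I_x(z)$.

(iii) Let $0\le c<I_x^\dagger$ and $\phi\in S_{2c}$. Then $z^{x,\phi}$ exists and lies in some $\widehat O$, so it equals $z^{O,\phi}$. By Lemma \ref{cont}, $z^{O,\phi'}\in\widehat O$ for all $\phi'$ in a neighbourhood of $\phi$ in $S_{2c}$, and there $z^{x,\phi'}=z^{O,\phi'}$. So $\phi\mapsto z^{x,\phi}$ is continuous on $S_{2c}$, and its image $\{I_x\le c\}$ is compact. If $z^{x,0}$ exists, the same argument at $0\in S_1$ shows that \eqref{sk} is solvable for all $\phi$ of small norm. Thus $I_x^\dagger>0$.

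(ii) There is nothing to prove if $I_x^\dagger=0$. Let $0\le c<I_x^\dagger$. By (iii), the set $\{z^{x,\phi}_t:\phi\in S_{2c},\ t\le T\}$ is compact in $H$, so it lies in a single $O$. Then $z^{O,\phi}=z^{x,\phi}\in\widehat O$ for all $\phi\in S_{2c}$. Consequently $I^O\ge c$ outside $\widehat O$. By \eqref{same},
\[
\PP(X^{\vv,x}\in\Gamma\cup\{\dagger\})\le\PP\big(X^{\vv,O}\in\Gamma\cup(\X\setminus\widehat O)\big).
\]
The set on the right is closed, and on it $I^O\ge\min\{\inf_\Gamma I_x,c\}$. Apply the upper bound for $X^{\vv,O}$ and let $c\uparrow I_x^\dagger$. \qed

\section{Examples}

The following facts shorten the verifications.

\begin{lem}\label{prep}
{\rm(i)} Assume {\rm(H2)} and {\rm(H3)}. Then {\rm(H4)} follows from {\rm(US)}. If $A_2=0$, it also follows from {\rm(C)}.

{\rm(ii)} Let $p>1$ and $q(\xi,\zeta)=(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta)$ for $\xi,\zeta\in\R^d$. For every $\eta>0$,
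\[
|\xi-\zeta|^p\le\eta(|\xi|^p+|\zeta|^p)+C_\eta q(\xi,\zeta),\qquad\big(|\xi|^{p/2}-|\zeta|^{p/2}\big)^2\le Cq(\xi,\zeta).
\]
\end{lem}

\begin{proof}
(i) By (H2), $m(u,v)\le-\<A(u)-A(v),u-v\>+K_R(G(u)+G(v))|u-v|^2$. Insert this in (US) and use $\|u\|^\alpha\le2^{\alpha-1}(\|u-v\|^\alpha+\|v\|^\alpha)$. Choosing first $\eta$ and then $r_R$ small, we get
\[
\|u\|^\alpha\le CG(v)-C\<A(u)-A(v),u-v\>\qquad\text{for }|u-v|\le r_R .
\]
Now \eqref{young} gives (H4). If $A_2=0$, then $2|\<A(u),v\>|\le\frac12\delta_R\|u\|^\alpha+CG(v)$, and we add this to (C).

(ii) The first inequality follows by homogeneity and compactness, because $q$ is continuous and positive for $\xi\ne\zeta$. For the second, note that $q\ge(|\xi|^{p-1}-|\zeta|^{p-1})(|\xi|-|\zeta|)$, and apply the Cauchy--Schwarz inequality to $\int_{|\zeta|}^{|\xi|}s^{p/2-1}\dd s$.
\end{proof}

We begin with the earlier frameworks.

\begin{exa}[Monotone and fully local monotone equations]
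The conditions of \cite{Liu} on the pair $(A,B)$ include hemicontinuity, $\|A(u)\|_{V^*}\le K(1+\|u\|^{\alpha-1})$, boundedness of $B(\cdot,0)$, and
\[
2\<A(u)-A(v),u-v\>+\|B(u)-B(v)\|_2^2\le-\delta\|u-v\|^\alpha+K|u-v|^2 .
\]
They give (H2) and (US) directly. Taking $v=0$ gives (H3) and (C) with $\kappa=1/2$. So the main theorem of \cite{Liu} holds without its approximation condition (A4) and without its bound on $\|B\|_{L(U,V^*)}$, uniformly on bounded sets of initial values.

The hypotheses of \cite[Part A]{PSZZ} imply (H1)--(H3) with $A_2=0$, and (C). For gradient noise, suppose that coercivity is imposed on $A$ alone and that $\|B(u)\|_2^2\le f(t)(1+|u|^2)+C\|u\|^\alpha$. Then (C) holds once $\kappa$ is decreased. In both cases Theorem \ref{T3} gives the LDP with no compact embedding.
\end{exa}

\begin{exa}[Fast diffusion equations]
Consider the fast diffusion example of \cite[Section 5]{Liu}. There $0<r<1$, $\alpha=r+1$, $V=L^{r+1}(\mathbf m)$, and
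\[
\<A(u)-A(v),u-v\>\le-\delta\int|u-v|^2(|u|\vee|v|)^{r-1}\dd\mathbf m+K\|u-v\|_H^2 .
\]
The classical monotonicity, coercivity and growth conditions checked there imply (H1)--(H4) and (C). Distinguishing whether $|a-b|$ is small compared with $|a|\vee|b|$, we find
\[
|a-b|^{r+1}\le\eta(|a|^{r+1}+|b|^{r+1})+C_\eta|a-b|^2(|a|\vee|b|)^{r-1}.
\]
Hence (US) holds, and the LDP is valid on $C([0,T];H)\cap L^{r+1}(0,T;L^{r+1}(\mathbf m))$, uniformly on bounded subsets of $H$.
\end{exa}

\begin{exa}[The critical setting]\label{critical}
Let $V$ be a Hilbert space and $V_s=[V^*,V]_s$. The coefficients of \cite[Assumption 2.1]{Th}, which include those of \cite{AV,TV}, have the form
\[
A(u)=-A_0(u)u+\sum_{i=1}^kF_i(u),\qquad B(u)=B_0(u)u+B_1(u).
\]
They have the following properties on balls of $H$, uniformly in $t$. The linear operators $A_0(u):V\to V^*$ and $B_0(u):V\to L_2(U;H)$ are bounded and Lipschitz in $u\in H$, and
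\[
2\<A_0(u)w,w\>-\|B_0(u)w\|_2^2\ge c\|w\|^2-C|w|^2 .
\]
Each $F=F_i$ satisfies $F(\cdot,0)\in L^{2/(1+2a)}(0,T;V_a)$ and
\[
\|F(u)-F(v)\|_{V_a}\le C(1+\|u\|_{V_\beta}^\rho+\|v\|_{V_\beta}^\rho)\|u-v\|_{V_\beta},
\]
where $a\in[0,\frac12]$, $\beta\in(\frac12,1]$, $\rho>0$ and $(1+\rho)(2\beta-1)\le1+2a$. Finally, $B_1(\cdot,0)$ is square integrable, and $\|B_1(u)-B_1(v)\|_2$ is bounded by a finite sum of such right sides with $a=0$.

Then (H1)--(H4) and (US) hold with $\alpha=2$ and $\kappa=1/2$. In particular, the LDP on $E\cup\{\dagger\}$ follows from global solvability of the skeleton equation alone.
\end{exa}

\begin{proof}
Condition (H1) is clear. Put $w=u-v$, $\lambda=1+\|u\|+\|v\|$ and $s=2-2\beta+2a$. Then $0<\rho(2\beta-1)\le s<2$. By interpolation,
\begin{equation}\label{interp}
\|F(u)-F(v)\|_{V_a}\le C\lambda^s|w|^{2-2\beta}\|w\|^{2\beta-1},\qquad\|w\|_{V_{1-a}}\le C|w|^{2a}\|w\|^{1-2a}.
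\end{equation}
Therefore
\[
|\<F(u)-F(v),w\>|\le C(\lambda|w|)^s\|w\|^{2-s}\le\eta\|w\|^2+C_\eta\lambda^2|w|^2 .
\]
The last expression likewise bounds $\|B_1(u)-B_1(v)\|_2^2$, $|\<(A_0(u)-A_0(v))v,w\>|$ and $\|(B_0(u)-B_0(v))v\|_2^2$. So (H2) holds with an extra term $\frac c2\|w\|^2$ on the left, and this gives (US).

For a suitable $f$, \eqref{interp} with $v=0$ gives $\|F(u)\|_{V_a}\le CG(u)^{1/2+a}$. Let $\Lambda$ be the positive self-adjoint operator on $H$ with domain $V$ and $|\Lambda u|=\|u\|$, so that $\|y\|_{V_a}=|\Lambda^{2a-1}y|$. Split $F(u)$ by the spectral projection of $\Lambda$ at the level $G(u)^{1/2}$. The lower part has $H$-norm at most $CG(u)$, and the upper part has $V^*$-norm at most $CG(u)^{1/2}$. The remaining terms of $A$ and $B$ have norm at most $CG(u)^{1/2}$. This proves (H3), and Lemma \ref{prep} gives (H4).
\end{proof}

\begin{rem}
The Navier--Stokes equations on $\R^3$ fit Example \ref{critical}, with $H$ and $V$ the divergence-free fields in $H^1$ and $H^2$. Indeed, $\|(u\cdot\nabla)v\|_{L^2}\le C\|u\|_{H^{5/4}}\|v\|_{H^{5/4}}$, so we can take $a=0$, $\beta=5/8$ and $\rho=1$. After rescaling $\vv$, we may include the Leray projection of a transport noise $\sum_i(\sigma_i\cdot\nabla)u\dd W^i$ with $\sum_i\|\sigma_i\|_{W^{1,\infty}}^2<\infty$. If the deterministic solution belongs to $E$, then $I_x^\dagger>0$. By Theorem \ref{T2}, for every $c<I_x^\dagger$ the probability of blow-up by time $T$ is at most $e^{-c/\vv^2}$ when $\vv$ is small.
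\end{rem}

The next equation combines gradient noise, an arbitrary domain and a degenerate or singular leading part.

\begin{exa}[$p$-Laplace equations]
Let $\Lambda\subset\R^d$ be any open set, $1<p<\infty$ and $H=L^2(\Lambda)$. Let $V$ be the completion of $C_c^\infty(\Lambda)$ for the norm $\|u\|_{L^2}+\|\nabla u\|_{L^p}$. Consider
\[
\mathrm dX=\big[\operatorname{div}(|\nabla X|^{p-2}\nabla X)+F(X)\big]\dd t+\vv\sum_i\big(h_i|\nabla X|^{p/2}+k_i\big)\dd W^i,
\]
where $\sum_i(\|h_i\|_{L^\infty}^2+\|k_i\|_{L^2}^2)<\infty$. Suppose either that $F=0$, or that $p>d$, $F\in C^1(\R)$, $F(0)=0$ and $|F'(s)|\le C(1+|s|^p)$. Then Theorem \ref{T2} holds on $C([0,T];H)\cap L^p(0,T;V)$, with no sign condition on $F$. If also $sF(s)\le Cs^2$, the LDP holds on this space uniformly on bounded subsets of $H$.
\end{exa}

\begin{proof}
Take $\alpha=p$ and $f=1$. Let $A_1$ be the $p$-Laplacian and $A_2=F$. If $p>d$, then $V\subset L^\infty(\Lambda)$ by the Gagliardo--Nirenberg inequality, and so
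\[
\|F(u)-F(v)\|_{L^2}\le C\big(G(u)+G(v)\big)\|u-v\|_{L^2}.
\]
Conditions (H1) and (H3) follow. We have $\<A_1(u)-A_1(v),u-v\>=-\int_\Lambda q(\nabla u,\nabla v)$. The second inequality of Lemma \ref{prep}(ii) gives (H2) for small $\kappa$. The first gives (US), since $s^p\le\eta+C_{\eta,R}s^2$ for $0\le s\le2R$. Hence (H4) holds as well. If $sF(s)\le Cs^2$ and $\kappa$ is small, then
\[
2\<A(u),u\>+\kappa\|B(u)\|_2^2\le-\|\nabla u\|_{L^p}^p+C(1+\|u\|_{L^2}^2).
\]
This is (C) with $\delta_R=c(1+R)^{-p}$.
\end{proof}

Monotonicity and coercivity alone do not give Theorem \ref{T2} on $E$.

\begin{exa}\label{counter}
Let $H=U=\ell^2$ with its standard basis, $\|v\|^2=\sum_jj^2v_j^2$, $\alpha=2$, $T=1$ and $x=0$. Let $-A$ be the derivative of the convex function $\frac12(\|v\|-1)_+^2$, and let $Be_j=e_j/j$. Then $2\<A(v),v\>\le1-\|v\|^2$, and (H1)--(H4) and (C) hold. The constant control $e_j$ produces the path $z^j_t=te_j/j$, because $A$ vanishes along it. Thus $I_0(z^j)\le1/2$, while $\int_0^1\|z^j-z^k\|^2\dd t=2/3$ for $j\ne k$. So $I_0$ is not a good rate function on $E$.
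\end{exa}

\end{document}
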